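\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{Qu}[thm]{Question}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\HO}{\operatorname{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Gersten-type conjecture for henselian local rings of toroidal varieties and their degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be an equidimensional union of orbit closures in an affine toric variety over a perfect field. Such varieties are the local models for reduced special fibers of log smooth families. We give a necessary and sufficient condition, in terms of finitely many integer matrices, for the Gersten-type conjecture for $\mu_m^{\otimes n}$ on the henselian local rings of $Y$. We also prove that a logarithmic form of the conjecture holds at every toric singularity. In characteristic $p$, we show that a Stanley--Reisner scheme satisfies the conjecture for Sato's sheaves $\lambda^n_r$ if and only if it is Cohen--Macaulay. Finally, we answer in the negative Sakagaito's question on proper base change for unramified cohomology of smooth families, in every weight $n\geq 1$ and over every henselian discrete valuation ring.
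\end{abstract}

\section{Introduction}

Let $S$ be an equidimensional noetherian scheme and $\cF$ a bounded below complex of sheaves on $S_{\et}$. The $t$-th row of the coniveau spectral sequence
\begin{equation}\label{con}
E_1^{s,t}=\bigoplus_{x\in S^{(s)}}\HO^{s+t}_x(S_{\et},\cF)\Rightarrow \HO^{s+t}_{\et}(S,\cF),
\end{equation}
augmented by the edge map, is the Cousin complex
\begin{equation}\label{cous}
0\to \HO^t_{\et}(S,\cF)\to E_1^{0,t}\to E_1^{1,t}\to\cdots .
\end{equation}
We say that the \textbf{Gersten-type conjecture} holds for $\cF$ on a variety $Y$ if (\ref{cous}) is exact for all $t$ whenever $S$ is the henselization of an \'etale $Y$-scheme at a point. Equivalently, $E_2^{s,t}=0$ for all $s>0$, all $t$ and all such $S$.

For smooth $Y$ this goes back to Quillen \cite{Q} and Bloch--Ogus \cite{BO}; see also \cite{CHK,GS,Sh}. Sakagaito \cite[Theorem 1.1, Corollary 1.3]{Sak} proved it for $\mu_m^{\otimes n}$ and for Sato's sheaves $\lambda^n_r$ on normal crossing varieties with smooth components (see Remark \ref{split}). His proof removes one component at a time. For related results on semistable schemes, see \cite{Lu}. For recent counterexamples to Gersten's conjecture in $K$-theory over ramified regular rings, see \cite{Fe,OA}.

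Normal crossing varieties arise as special fibers of semistable families. We study the reduced special fibers of all log smooth families. Their components are singular, and the conjecture holds for some of them and fails for others.

Let $k$ be a perfect field. A \emph{toric monoid} $P$ is the set of lattice points of a strictly convex rational polyhedral cone. For a face $F$ of $P$, let $M_F$ be the group generated by $F$, and put
\[
X_F=\spec(k[F]),\qquad O_F=\spec(k[M_F]),\qquad \rk F=\rk M_F .
\]
The $O_F$ are the torus orbits of $X_P$, and the $X_F$ are their closures. Let $\Sigma$ be a non-empty set of faces which is closed under taking faces and whose maximal members all have rank $d$. Put $X_\Sigma=\bigcup_{F\in\Sigma}X_F$. For example, let $B$ be a discrete valuation ring with prime element $\pi$ and residue field $k$, and let $0\ne e\in P$. The reduced special fiber of $\spec(B[P]/(x^e-\pi))$ is $X_\Sigma$ with $\Sigma=\{F\mid e\notin F\}$.

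Let $m$ be a positive integer which is invertible in $k$. Orient each $M_F$. For $G\in\Sigma$ and $w\geq0$, define a complex $I^\bullet(G,w)$ by
\begin{equation}\label{ish}
I^a(G,w)=\bigoplus_{\substack{G\subset F\in\Sigma\\ \rk F-\rk G=a}}\ \bigwedge\nolimits^{w}(M_F/M_G)\otimes\Z/m .
\end{equation}
Its differential is the sum of the maps induced by the inclusions $M_F\subset M_{F'}$, taken with the incidence signs. These complexes are dual to complexes introduced by Ishida \cite{Is}. In \S\ref{SG}, we prove the following.

\begin{thm}[cf.\ \S\ref{Scrit}]\label{A}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The Gersten-type conjecture holds for $\mu_m^{\otimes n}$ on $X_\Sigma$ for every integer $n$.
\item[(ii)] It holds for one integer $n$.
\item[(iii)] $\HO^a(I^\bullet(G,w))=0$ for all $G\in\Sigma$, $w\geq0$ and $a<d-\rk G$.
\end{enumerate}
\end{thm}

Condition (iii) holds for all products of strict normal crossing varieties, and it fails for the threefold node. It can hold for $X_\Sigma$ while failing for a component of $X_\Sigma$. These examples are computed in \S\ref{SC}.

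If $P=\mathbb{N}^N$, then $\Sigma$ is a pure simplicial complex $\Delta$, and $X_\Delta$ is the spectrum of its Stanley--Reisner ring $k[\Delta]$. In this case we can treat $p$-torsion coefficients as well. Sato's definition \cite[Definition 3.1.1]{Sat}
\[
\lambda^n_{Y,r}=\operatorname{Im}\Bigl(d\log\colon\Gm^{\otimes n}\to\bigoplus_{y\in Y^{(0)}}i_{y*}W_r\Omega^n_{y,\log}\Bigr)
\]
makes sense for any reduced variety $Y$ of characteristic $p>0$.

\begin{thm}[cf.\ \S\ref{Slam}]\label{B}
Suppose that $\operatorname{char}(k)=p>0$, and let $r>0$. The Gersten-type conjecture holds for $\lambda^n_r$ on $\spec(k[\Delta])$ for all $n\geq0$ if and only if $k[\Delta]$ is a Cohen--Macaulay ring.
\end{thm}

Theorem \ref{A} rests on a logarithmic form of the conjecture, which holds with no condition on the singularity.

\begin{thm}[cf.\ Theorems \ref{open} and \ref{shriek}, Corollary \ref{bdry}]\label{C}
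Let $P$ be any toric monoid. Let $j\colon O_P\to X_P$ be the open orbit and $i\colon D\to X_P$ its complement. The Gersten-type conjecture holds for $Rj_*\mu_m^{\otimes n}$ and $j_!\mu_m^{\otimes n}$ on $X_P$, and for $i^*Rj_*\mu_m^{\otimes n}$ on $D$.
\end{thm}

The proofs are organized as follows. Quillen's argument uses a smooth projection of relative dimension one, which need not exist at a toric singularity. We use instead a one-parameter subgroup that contracts $X_P$ to its vertex. It does not act on an \'etale neighborhood of the vertex, but it does define a relative curve with two sections. We compare these sections by the method of the rigidity theorems of Suslin and Gabber \cite{Su,Ga,SV}. This proves the assertion for $Rj_*$, and in fact the analogous assertion for every cycle module killed by $m$.

Stratifying by orbits then gives the assertion for $j_!$. Finally, the constant sheaf on $X_\Sigma$ is filtered by sheaves of the form $j_!$, and the connecting maps in local cohomology produce the complexes (\ref{ish}). We express exactness through Grothendieck's notion of a Cohen--Macaulay sheaf \cite[Chapter IV]{Ha}.

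In \S\ref{SP}, we turn to Artin's theorem on Brauer groups \cite[Th\'eor\`eme 3.1]{Gr}. Sakagaito generalized it to higher degrees for relative curves. In \cite[Question 5.10 (b)]{Sak} he asked whether
\begin{equation}\label{res}
\Gamma\bigl(\mathfrak X,R^{n+1}\alpha_*\Q/\Z(n)_{\et}\bigr)\to\Gamma\bigl(Y,i^*R^{n+1}\alpha_*\Q/\Z(n)_{\et}\bigr)
\end{equation}
is bijective for every smooth proper scheme $\mathfrak X$ over a henselian discrete valuation ring, where $i\colon Y\to\mathfrak X$ is the closed fiber. He proved this for $n=0$.

\begin{thm}[cf.\ \S\ref{Sce}]\label{D}
For every henselian discrete valuation ring $B$ and every $n\geq1$, there is a connected smooth projective $B$-scheme $\mathfrak X$ of relative dimension $n+1$ for which (\ref{res}) is not injective.
\end{thm}

For $n=1$ this comes from the classical jumping of the Picard number. For larger $n$ we combine that phenomenon with Gabber's method of degenerating elliptic curves \cite[Appendix]{CT}.

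Our exactness theorems concern varieties over a field, and so the special fibers of degenerations. We do not prove the conjecture for total spaces in mixed characteristic, and we do not address the global question \cite[Question 5.18]{Sak}.

\subsection*{Notations}
We put $\Lambda=\Z/m$ and $\Lambda(n)=\mu_m^{\otimes n}$. The Kummer class of a unit $u$ is $\{u\}$. For a point $v$ of a scheme $V$, we put $c(v)=\dim\mathcal O_{V,v}$, and $V^{(s)}$ is the set of points with $c(v)=s$. The change of topology is $\alpha\colon V_{\et}\to V_{\Nis}$, and $\cH^t\cF=R^t\alpha_*\cF$. For a variety $f\colon W\to\spec(\kappa)$, we put $\HO^*_c(W,\cF)=\HO^*_{\et}(\kappa,Rf_!\cF)$. Simplicial complexes contain the empty face.

The ring $\Z/m$ is self-injective. Hence a bounded complex of finite free $\Z/m$-modules which is exact in degrees $<c$ is split exact in those degrees. It remains exact there after tensoring with any module.

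\section{Gersten-type conjecture}\label{SG}

\subsection{Preliminaries}

\begin{lem}\label{CM}
Let $\cF$ be an \'etale sheaf on an equidimensional variety $Y$. The Gersten-type conjecture holds for $\cF$ if and only if
\[
\HO^s_v(V_{\Nis},\cH^t\cF)=0\qquad(s\neq c(v))
\]
for all $t$ and all points $v$ of \'etale $Y$-schemes $V$. In that case
\begin{equation}\label{leray}
\HO^{c(v)}_v(V_{\Nis},\cH^t\cF)\simeq \HO^{c(v)+t}_v(V_{\et},\cF).
\end{equation}
\end{lem}

\begin{proof}
By excision, the presheaf $V\mapsto\bigoplus_{v\in V^{(s)}}\HO^{s+t}_v(V_{\et},\cF)$ is a sum of direct images of Nisnevich sheaves on points of codimension $s$. Fields have Nisnevich cohomological dimension $0$. So the local cohomology of this sheaf at $v$ vanishes if $c(v)\ne s$, and lies in degree $0$ if $c(v)=s$. The conjecture says that these sheaves resolve $\cH^t\cF$, and so it implies the stated vanishing.

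Conversely, assume the vanishing. Then both maps
\begin{equation}\label{trunc}
\cH^t\cF[-t]\leftarrow\tau_{\leq t}R\alpha_*\cF\to R\alpha_*\cF
\end{equation}
are bijective on $\HO_v^{c(v)+t}$. This gives (\ref{leray}). It also identifies the $t$-th row of (\ref{con}) with the only non-zero row of the Nisnevich coniveau spectral sequence of $\cH^t\cF$. Therefore $E_2^{s,t}=\HO^s_{\Nis}(S,\cH^t\cF)$, which vanishes for $s>0$ when $S$ is henselian local.
\end{proof}

For faces $G\subset F$ of $P$, let $F/G$ be the image of $F$ in $M_F/M_G$. It is again a toric monoid.

\begin{lem}\label{loc}
Let $v$ be a point of an \'etale $X_\Sigma$-scheme $V$ lying over a point of codimension $b$ in $O_G$. Put $\kappa=\kappa(v)$. Then $\mathcal O^h_{V,v}$ is the henselian local ring at the origin of the $\kappa$-variety
\[
\bigcup_{G\subset F\in\Sigma}\spec(\kappa[F/G])\times\A^b .
\]
The stratum defined by $O_F$ corresponds to $O_{F/G}\times\A^b$.
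\end{lem}

\begin{proof}
A splitting of $M_P\to M_P/M_G$ identifies the union of the $O_F$ with $F\supset G$ with $X_{P/G}\times O_G$. Let $R$ be the henselian local ring of $O_G$ at the image of $v$, with residue field extended to $\kappa$. Since $k$ is perfect, $\kappa/k$ has a separating transcendence basis. Lifting it and using Hensel's lemma, we embed $\kappa$ in $R$. A regular system of parameters then identifies $R$ with the henselization of $\kappa[z_1,\dots,z_b]$ at the origin.
\end{proof}

In view of this lemma, we use the following setting until the end of \S\ref{Scrit}. The base field is an arbitrary field $\kappa$ in which $m$ is invertible. We put
\[
X=X_P\times\A^b,\qquad U_F=O_F\times\A^b,\qquad U=U_P .
\]
The origin of $X$ is $o$, and $S=\spec(\mathcal O^h_{X,o})$. For an $X$-scheme $W$, we put $W^h=W\times_XS$. Choose a grading of $\kappa[P][z_1,\dots,z_b]$ in which every monomial other than $1$ has positive degree. It defines a morphism
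\[
\varrho\colon\A^1\times X\to X,\qquad \varrho(1,x)=x,\qquad \varrho(0,x)=\varrho(\lambda,o)=o .
\]
This extends an action of $\Gm$ which preserves each $U_F$.

We use the following contraction lemma of Springer \cite{Sp}; see also \cite{Br,Ri}.

\begin{lem}\label{contr}
Let $f\colon X\to\spec(\kappa)$ be the structure map and $i_o$ the inclusion of $o$. For every $\Gm$-equivariant constructible complex $\cF$ of $\Lambda$-modules, the canonical maps $Rf_*\cF\to i_o^*\cF$ and $Ri_o^!\cF\to Rf_!\cF$ are isomorphisms.
\end{lem}

Write $j_F\colon U_F\to X$ for the inclusion. Applying the lemma to $Rj_{F*}\Lambda(n)$ and $j_{F!}\Lambda(n)$, we obtain
\begin{equation}\label{two}
\HO^*(U_F^h,\Lambda(n))=\HO^*(U_F,\Lambda(n)),\qquad
\HO^*_o(X,j_{F!}\Lambda(n))=\HO^*_c(U_F,\Lambda(n)).
\end{equation}

We also recall the compactly supported cohomology of a split torus. Let $\varepsilon\in\HO^1_c(\Gm,\Lambda)$ be the boundary of $1\in\HO^0(\{0\},\Lambda)$ for the decomposition $\A^1=\Gm\cup\{0\}$. If $x$ is the coordinate, then $\varepsilon\cup\{x\}$ has trace $\pm1$. These two classes therefore identify $Rf_!\Lambda_{\Gm}$ with $\Lambda[-1]\oplus\Lambda(-1)[-2]$.

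Let $T$ be a split torus of rank $a$ with a chosen basis of characters, and let $\varepsilon_T\in\HO^a_c(T,\Lambda)$ be the corresponding product of classes $\varepsilon$. The K\"unneth formula gives the following.
\begin{enumerate}
\item[(T1)] $Rf_!\Lambda_T$ is a direct sum of complexes $\Lambda(-w)[-a-w]$. The summands are given by the products of $\varepsilon_T$ with the Kummer classes of $w$ distinct basis characters.
\item[(T2)] $\HO^*_c(T,\Lambda(*))$ is a free $\HO^*(T,\Lambda(*))$-module with basis $\varepsilon_T$.
\end{enumerate}
The group $\HO^a_c(T,\Lambda)$ injects into geometric cohomology, where $\varepsilon_T$ is dual to the product of the Kummer classes of the basis, up to a fixed sign. Hence $\varepsilon_T$ depends only on the orientation of the basis.

\subsection{The open stratum}

For a cycle module $E$ over $\kappa$ in the sense of Rost \cite{Ro}, let $C^\bullet(W,E)$ be the cycle complex of $W$, graded by codimension. Let $A^s(W,E)$ be its cohomology.

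\begin{thm}\label{open}
Let $E$ be a cycle module over $\kappa$ with $mE=0$. Then $A^s(U^h,E)=0$ for all $s>0$.
\end{thm}

\begin{proof}
The variety $U$ is a product of copies of $\A^1$ and $\Gm$. By homotopy invariance \cite[Proposition 8.6]{Ro} and the split localization sequence for $\Gm\subset\A^1$, we have $A^s(U,E)=0$ for $s>0$. It is therefore enough to show that every class in $A^s(U^h,E)$ comes from $U$. All the data below descend from $S$ to an \'etale neighborhood of $o$, so the formalism of \cite{Ro} applies.

A given class has the form $\iota^*\gamma$. Here $X'\to X$ is an affine \'etale neighborhood whose fiber over $o$ is $\spec(\kappa)$, the map $\iota\colon S\to X'$ is the canonical one, and $\gamma\in C^s(U',E)$ is a cycle on $U'=U\times_XX'$.

\emph{Step 1: a relative curve.} Put
\[
N=(\A^1\times X)\times_{\varrho,X}X',
\]
and let $\lambda$ be the coordinate on $\A^1$. The map $N\to\A^1\times X$ is \'etale and separated. It is an isomorphism over $\{0\}\times X$ and over $\A^1\times\{o\}$. Let $C\to\A^1_S$ be its base change along $S\to X$.

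The closed fiber of $C\to S$ is $\A^1_\kappa$. The divisor $\lambda=0$ is a section $e_0$ of $C\to S$. The map $\iota$ gives a second section $e_1$, which is open and closed in the divisor $\lambda=1$. The rest of that divisor misses the closed fiber and $e_0$, and we remove it from $C$.

Let $\overline C$ be the normalization of $\mathbb P^1_S$ in $C$. It is finite over $\mathbb P^1_S$, and $u\colon C\to\overline C$ is an open immersion by Zariski's main theorem. Put $C_\infty=\overline C\setminus C$. The sections $e_0$ and $e_1$ are disjoint and closed in $\overline C$.

\emph{Step 2: a class which is trivial at infinity.} By proper base change,
\[
\HO^2(\overline C,u_!\mu_m)\simeq\HO^2_c(\A^1_\kappa,\mu_m)\simeq\Z/m .
\]
The classes of the Cartier divisors $e_0$ and $e_1$ both map to $1$. The localization sequence thus gives a class
\[
\phi\in\HO^1(\overline C\setminus(e_0\cup e_1),u_!\mu_m)
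\]
whose boundary in $\HO^2_{e_0\cup e_1}(C,\mu_m)$ is $[e_1]-[e_0]$. The class $\{(\lambda-1)/\lambda\}$ has the same boundary. So on $C\setminus(e_0\cup e_1)$ we have
\begin{equation}\label{phi}
\phi=\{(\lambda-1)/\lambda\}+\psi,\qquad \psi\in\HO^1(C,\mu_m).
\end{equation}
Since $S$ is henselian, $e_0^*\psi=\{h\}$ for some $h\in\kappa^\times$.

At a point $x\notin e_0\cup e_1$, the class $\phi$ has a value $\phi(x)\in\kappa(x)^\times/m$. This value acts on $E(\kappa(x))$ because $mE=0$. It is trivial if $x\in C_\infty$.

\emph{Step 3: reciprocity.} Let $N^\circ\subset N$ be the inverse image of $\Gm\times U$. The map $(\lambda,x,x')\mapsto(\lambda,x')$ identifies $N^\circ$ with $\Gm\times U'$. Let $\gamma_N$ be the pull-back of $\gamma$ to $N^\circ$. Put $C^\circ=(C\times_SU^h)\setminus e_0$, and let $\widetilde\gamma$ be the pull-back of $\gamma_N$ along the pro-\'etale map $C^\circ\to N^\circ$. This is a cycle, and none of its components lies in $e_1$. Define the chain
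\[
\theta=\sum_x\phi(x)\cdot\widetilde\gamma_x\ \in\ C^s(\overline C\times_SU^h,E).
\]
We compute the component of $d\theta$ at a point $y$ of codimension $s+1$.

Suppose first that $y\notin e_0\cup e_1$. Let $v$ be one of the discrete valuations of a field $\kappa(x)$ which enter this component. Then $\phi(x)$ comes from $\HO^1(\mathcal O_v,\mu_m)$. So it is the class of a $v$-unit whose reduction is the image of $\phi(y)$. The rules R3e and R2b of \cite{Ro} give
\[
(d\theta)_y=-\phi(y)\cdot(d\widetilde\gamma)_y ,
\]
where $d\widetilde\gamma$ is computed on $\overline C\times_SU^h$. This vanishes for $y\in C_\infty$ because $\phi(y)$ is trivial. It vanishes for $y\in C^\circ$ because $\widetilde\gamma$ is a cycle there.

Along $e_1$, the same argument shows that the terms $\{\lambda\}$ and $\psi$ of (\ref{phi}) contribute nothing. On $\Gm\times U'$, the boundary of $\{\lambda-1\}\cdot\gamma_N$ is the cycle $\gamma$ placed on $\{1\}\times U'$, by the rules R3c and R3d. So the part of $d\theta$ on $e_1$ is $\iota^*\gamma$.

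Along $e_0$, the class $\{\lambda-1\}+\psi$ is unramified and restricts to $\{-h\}$. The part of $d\theta$ on $e_0$ is therefore that of $d(\{-h/\lambda\}\cdot\widetilde\gamma)$. It is the pull-back to $U^h$ of the cycle
\[
\gamma_0=\partial\bigl(\{-h/\lambda\}\cdot\gamma_N\bigr)\in C^s(U,E),
\]
where $\partial$ is the boundary map from $N^\circ$ to $\{0\}\times U\subset N$.

Push-forward along the proper map $q\colon\overline C\times_SU^h\to U^h$ commutes with $d$ \cite[Proposition 4.6]{Ro}. We conclude that
\[
d(q_*\theta)=\iota^*\gamma+\gamma_0|_{U^h}.
\]
Thus the class of $\iota^*\gamma$ comes from $U$.
\end{proof}

The scheme $U^h$ is essentially smooth. By purity, the rows of (\ref{con}) for $\Lambda(n)$ on $U^h$ are cycle complexes for Galois cohomology. They are also the rows for $Rj_*\Lambda(n)$ on $S$, since this complex has no local cohomology outside $U^h$. With Lemma \ref{loc}, this proves the first assertion of Theorem \ref{C}.

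\subsection{Extension by zero}

\begin{thm}\label{shriek}
The complexes (\ref{cous}) for $j_!\Lambda(n)$ on $S$ are exact.
\end{thm}

\begin{proof}
If $P=0$, this is Theorem \ref{open}. Assume that $P\neq0$. Then $o\notin U$, so $\HO^*(S,j_!\Lambda(n))=0$, and we must show that $E_2=0$.

Let $G$ be a face and put $c_G=\rk P-\rk G$. A splitting $M_P=M_G\oplus M_{P/G}$ identifies a neighborhood of $U_G$ with $X_{P/G}\times U_G$. On this neighborhood $j_!\Lambda(n)$ is pulled back from the first factor. By smooth base change and Lemma \ref{contr}, the complex $Rj_G^!j_!\Lambda(n)$ is the pull-back from $\spec(\kappa)$ of $Rf_!\Lambda(n)_{O_{P/G}}$. By (T1) it is a sum of complexes $\Lambda(n-w)[-c_G-w]$. Theorem \ref{open}, applied to the monoid $G$, shows that its Cousin complexes on $U_G^h$ are exact.

Let $Z^c\subset S$ be the union of the strata with $c_G\geq c$. The spectral sequence of these supports is
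\[
{}'E_1^{c,t}=\bigoplus_{c_G=c}\HO^{c+t}\bigl(U_G^h,Rj_G^!j_!\Lambda(n)\bigr)\Rightarrow\HO^{c+t}(S,j_!\Lambda(n))=0 .
\]
It maps to (\ref{con}), because $Z^c$ has codimension at least $c$. Filter ${}'E_1^{\bullet,t}$ by degree and $E_1^{\bullet,t}$ by the supports $Z^c$. On graded pieces, the map is the sum of the augmentations of the exact Cousin complexes just considered. Hence ${}'E_2=E_2$.

Now take the sum over all $n$, and put $R=\bigoplus_{t,n}\HO^t(O_P,\Lambda(n))$. An element of $R$ of bidegree $(t,n')$ gives morphisms $j_!\Lambda(n)\to j_!\Lambda(n+n')[t]$. So $R$ acts on the spectral sequence ${}'E$. By (\ref{two}), the cohomology of $U^h_G$ is that of $O_G$. The characters in $M_G$ act through this cohomology, and those in $M_{P/G}$ act as in (T1). The summand of ${}'E_1$ indexed by $G$ is therefore a free $R$-module of rank one. Its generator is $\varepsilon_{O_{P/G}}$, in bidegree $(t,n)=(0,0)$. It follows that
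\[
{}'E_1=L^\bullet\otimes_\Lambda R,
\]
where $L^\bullet$ is the row with $(t,n)=(0,0)$, a bounded complex of finite free $\Lambda$-modules.

Suppose that $L^\bullet$ is not exact, and let $c$ be minimal with $\HO^c(L^\bullet)\ne0$. Then $L^\bullet$ is split exact below $c$, so ${}'E_2^{c',t}=0$ for $c'<c$. Also ${}'E_2^{c',t}=0$ for $t<0$. Thus $\HO^c(L^\bullet)$ survives to ${}'E_\infty=0$, a contradiction. So $L^\bullet$ is split exact, and ${}'E_2=0$.
\end{proof}

\begin{cor}\label{bdry}
Suppose that $P\neq0$, and let $i\colon D\to X$ be the complement of $U$. The complexes (\ref{cous}) for $i^*Rj_*\Lambda(n)$ on $D^h$ are exact.
\end{cor}

\begin{proof}
We have $i^*Rj_*\Lambda(n)\simeq Ri^!j_!\Lambda(n)[1]$, and $D$ has pure codimension $1$. The $t$-th row for $D^h$, shifted one step to the right, is therefore the kernel of the surjection from the $t$-th row for $j_!\Lambda(n)$ on $S$ to the $t$-th row for $\Lambda(n)$ on $U^h$. The source of this surjection is acyclic by Theorem \ref{shriek}. The target has cohomology only in degree $0$ by Theorem \ref{open}. So the row for $D^h$ has cohomology only in degree $0$.
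\end{proof}

By Lemma \ref{loc}, Theorem \ref{C} is now proved.

\subsection{Proof of Theorem \ref{A}}\label{Scrit}

We compute the groups of Lemma \ref{CM}. By Lemma \ref{loc}, we may replace $P$ by $P/G$ and $d$ by $d-\rk G$, and work at the origin $o$ of $Y=X_\Sigma\times\A^b$ over $\kappa$. Here $c(o)=d+b$.

The sheaf $\Lambda(n)_Y$ has a filtration with graded pieces $\bigoplus_{\rk F=a}j_{F!}\Lambda(n)$. For any \'etale sheaf $\cF$, the Nisnevich stalk of $\cH^t\cF$ at $v$ is $\HO^t(\kappa(v),\cF|_v)$. Only one graded piece is non-zero at $v$. So applying $\cH^t$ gives a filtration of $\cH^t\Lambda(n)_Y$ with graded pieces $\bigoplus_{\rk F=a}\cH^tj_{F!}\Lambda(n)$.

By Theorem \ref{C} for $X_F$ and Lemma \ref{CM}, the local cohomology of the $a$-th piece at $o$ lies in degree $a+b$. Hence
\begin{equation}\label{K}
\HO_o^{a+b}(Y_{\Nis},\cH^t\Lambda(n))=\HO^a(K^\bullet),\qquad
K^a=\bigoplus_{\rk F=a}\HO_o^{a+b+t}(Y_{\et},j_{F!}\Lambda(n)).
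\end{equation}
The short exact sequences of the filtration stay exact under every $\cH^t$. They therefore give distinguished triangles for all three functors in (\ref{trunc}). So, up to sign, the differentials of $K^\bullet$ are the connecting maps in \'etale cohomology.

By (\ref{two}) and (T2), the summand of $K^a$ indexed by $F$ is
\[
\HO_c^{a+t-b}(O_F,\Lambda(n-b))=\varepsilon_{O_F}\cup\HO^{t-b}(O_F,\Lambda(n-b)).
\]
Let $F$ be a facet of $F'$. Then $O_F\cup O_{F'}\simeq O_F\times\A^1$, and the projection to $O_F$ is induced by $M_F\subset M_{F'}$. The connecting map is the exterior product with $\varepsilon$. It sends $\varepsilon_{O_F}$ to $\varepsilon_{O_{F'}}$ times the incidence sign, and it is linear over $\HO^*(O_F,\Lambda(*))$. Signs depending only on the degrees play no role here.

Thus $K^\bullet$ is the complex $\bigoplus_F\HO^{t-b}(O_F,\Lambda(n-b))$ whose differential is the signed sum of the pull-backs along $O_{F'}\to O_F$. The Leray filtration on the cohomology of a split torus is functorial. It gives $K^\bullet$ a finite filtration with graded pieces
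\begin{equation}\label{gr}
I^\bullet(0,w)\otimes_\Lambda\HO^{t-b-w}(\kappa,\Lambda(n-b-w)),\qquad w\geq0 .
\end{equation}

Assume (iii). The complexes (\ref{gr}) are then exact outside degree $d$. By (\ref{K}) and Lemma \ref{CM}, we obtain (i). Clearly (i) implies (ii).

Assume (ii), and consider the points lying over the generic point of $O_G$. For these points $b=0$, and $\kappa$ runs through the finite separable extensions of $k(O_G)$. By Lemma \ref{CM}, each $K^\bullet$ is exact below its top degree. By (\ref{gr}), the direct limit of these complexes over $\kappa$ is isomorphic to $I^\bullet(G,t)$. This gives (iii).\qed

\subsection{Proof of Theorem \ref{B}}\label{Slam}

Let $Y=\spec(k[\Delta])$ have dimension $d$. For $F\in\Delta$, let $\nu_F$ be the direct image on $Y$ of $W_r\Omega^n_{X_F,\log}$. Given a system of sheaves $\mathcal G_F$ with restriction maps to smaller faces, we write $N^\bullet(\mathcal G)$ for the standard complex
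\[
N^a(\mathcal G)=\bigoplus_{F_0\supsetneq\dots\supsetneq F_a}\mathcal G_{F_a}.
\]

\begin{lem}\label{resol}
The complex $N^\bullet(\nu)$ is a resolution of $\lambda^n_{Y,r}$. For each $t$, the complex $N^\bullet(\cH^t\nu)$ is a resolution of $\cH^t\lambda^n_{Y,r}$.
\end{lem}

\begin{proof}
Consider a Nisnevich or \'etale stalk over a point of $O_G$. By Lemma \ref{loc}, the strata through it are the spectra of the rings
\[
B_\tau=\kappa[x_i\ (i\in\tau),\,z_1,\dots,z_b]^h,\qquad\tau\in\lk G .
\]
In the \'etale case $\kappa$ is separably closed.

Let $\Phi$ be a functor from these $\kappa$-algebras to abelian groups. Let $\Phi_\rho\subset\Phi(B_\rho)$ be the common kernel of the restrictions to the proper faces of $\rho$. The substitutions $x_i\mapsto0$ are commuting idempotent endomorphisms of $B_\tau$. They give a decomposition
\[
\Phi(B_\tau)=\bigoplus_{\rho\subset\tau}\Phi_\rho
\]
which is compatible with restrictions. Therefore $N^\bullet(\Phi)$ is the sum over $\rho$ of the cochain complexes of the posets $\{\tau\supset\rho\}$ with coefficients in $\Phi_\rho$. Each of these posets has a least element. So $N^\bullet(\Phi)$ has cohomology only in degree $0$, where it is $\bigoplus_\rho\Phi_\rho$.

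First take $\Phi=W_r\Omega^n_{\log}$ on \'etale stalks. Each $\nu_F$ injects into the direct image of its generic fiber, so $\lambda^n_{Y,r}\subset\HO^0N^\bullet(\nu)$. Conversely, an element of $\Phi_\rho$ is a sum of symbols of units of $B_\rho$. The ring $B_\rho$ maps to the strict local ring of $Y$. The resulting symbols on $Y$ restrict to the given element on $B_\tau$ if $\tau\supset\rho$, and to zero otherwise. This proves the first assertion.

For the second, apply $R\alpha_*$ to this resolution and take $\Phi=\HO^t_{\et}(-,W_r\Omega^n_{\log})$. The hypercohomology spectral sequence is concentrated in one column at $E_2$, which gives the claim.
\end{proof}

Filter $N^\bullet(\cH^t\nu)$ by the size of the last face $F_a$. The order complex of the faces strictly containing $F$ is the barycentric subdivision of $\lk F$. Up to homotopy, the graded pieces are therefore sums of the complexes
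\begin{equation}\label{link}
\cH^t\nu_F\otimes\widetilde C^{\bullet-1}(\lk F,\Z/p^r).
\end{equation}
By Reisner's theorem \cite{Re}, $k[\Delta]$ is Cohen--Macaulay if and only if
\[
\widetilde{\HO}{}^{a-1}(\lk F,\Z/p)=0\qquad\text{for all $F\in\Delta$ and $a<d-|F|$.}
\]
This is equivalent to the same condition with $\Z/p^r$ in place of $\Z/p$.

Suppose that the condition holds. Then (\ref{link}) is homotopy equivalent to a sum of copies of $\cH^t\nu_F$ placed in degree $d-|F|$. The Gersten-type conjecture holds for $W_r\Omega^n_{\log}$ on the smooth variety $X_F$ by \cite{GS} and \cite[Theorem 4.1]{Sh}. By Lemma \ref{CM}, the local cohomology of $\cH^t\nu_F$ at a point $v$ of an \'etale $Y$-scheme lies in degree $c(v)-(d-|F|)$. So that of (\ref{link}) lies in degree $c(v)$. Lemmas \ref{resol} and \ref{CM} now give the conjecture for $\lambda^n_{Y,r}$.

Conversely, take $n=t=0$, and let $v$ be the generic point of $X_G$. On a normal variety, a constant Nisnevich sheaf is the direct image of its generic fiber. Hence only $F=G$ contributes to the local cohomology of (\ref{link}) at $v$, and
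\[
\HO^a_v(Y_{\Nis},\cH^0\lambda^0_{Y,r})=\widetilde{\HO}{}^{a-1}(\lk G,\Z/p^r).
\]
If the conjecture holds, this group vanishes for $a<c(v)=d-|G|$ by Lemma \ref{CM}. This is Reisner's condition.\qed

\section{Computations of the complexes $I^\bullet(G,w)$}\label{SC}

\begin{cor}\label{SR}
Let $\Delta$ be a pure simplicial complex. The Gersten-type conjecture holds for $\mu_m^{\otimes n}$ on $\spec(k[\Delta])$ if and only if $\mathbb F_\ell[\Delta]$ is Cohen--Macaulay for every prime $\ell\mid m$.
\end{cor}

\begin{proof}
The group $\bigwedge^w(M_F/M_G)$ has a basis indexed by the $w$-element subsets $\tau$ of $F\setminus G$. Accordingly, $I^\bullet(G,w)$ is the sum of the complexes $\widetilde C^{\bullet-w-1}(\lk(G\cup\tau),\Z/m)$. So condition (iii) of Theorem \ref{A} is Reisner's condition with coefficients in $\Z/m$.
\end{proof}

Products of the schemes $\spec(k[T_0,\dots,T_N]/(T_0\cdots T_a))$ are complete intersections over every field. Theorem \ref{B} and Corollary \ref{SR} thus apply to every variety which is \'etale over such a product. With a single factor, they recover Sakagaito's theorems over a perfect field. On the other hand, if $\Delta$ triangulates the real projective plane, the conjecture for $\mu_m^{\otimes n}$ holds exactly when $m$ is odd.

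In the following examples $m>1$.

\begin{exa}
For the node $xy=zw$, the complex $I^\bullet(0,1)$ has the form $\Lambda^4\to\Lambda^8\to\Lambda^3$ in degrees $1,2,3$. A comparison of orders shows that it cannot be exact in both degrees $1$ and $2$. So the conjecture for $\mu_m^{\otimes n}$ fails, although Theorem \ref{C} applies to this variety.
\end{exa}

\begin{exa}
Let $Y_1$ be the surface $xy=z^m$. The primitive generators $\rho_x,\rho_y$ of its two rays satisfy $\rho_x+\rho_y\equiv0$ modulo $m$. So $\HO^1(I^\bullet(0,1))\neq0$, and the conjecture fails on $Y_1$.

Now let $Y\subset Y_1\times\A^1$ be the union of $Y_1\times\{0\}$ and the plane $Y_2=(x\text{-axis})\times\A^1$. There are three rays. An element of the kernel of $I^1(0,1)\to I^2(0,1)$ vanishes on the two rays of $Y_2$, since they form a basis. It then vanishes on the third ray, since $\rho_y$ is primitive. The complexes $I^\bullet(G,0)$ are the augmented cochain complexes of a path and of its links, so they are exact below the top degree. All the remaining complexes are concentrated in the top degree. Hence the conjecture holds on $Y$, although it fails on the component $Y_1$.
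\end{exa}

\begin{rem}\label{split}
Our results apply to varieties which are \'etale over $X_\Sigma$ locally for the Nisnevich topology. An \'etale local model is not enough. Let $a\in k^\times$ be a non-square, with $\operatorname{char}(k)\neq2$, and let $A$ be the henselization of $k[x,y]/(x^2-ay^2)$ at the origin. The class $\{a\}\in\HO^1(A,\mu_2)$ is non-zero, and it dies at the generic point. For this reason we read \cite[Theorem 1.1, Corollary 1.3]{Sak} as statements about varieties with smooth components, which is the case treated in their proofs.
\end{rem}

\section{Proper base change theorem}\label{SP}

\subsection{Proof of Theorem \ref{D}}\label{Sce}

Fix a prime $\ell$ which is invertible in $B$. We may replace $B$ by a finite \'etale local extension, because a smooth projective scheme over the extension is smooth and projective over $B$, with the same closed fiber. So we may assume that $B$ contains a root of unity $\zeta$ whose residue is neither $0$ nor $1728$.

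\emph{Step 1: the family.} If $B$ has equal characteristic, let $\varpi$ be a prime element. If $B$ has mixed characteristic $(0,p)$, let $\varpi=p/q$ for a prime $q\neq p,\ell$. Let $E_1$ and $E_2$ be the elliptic curves over $B$ given by
\[
y^2+xy=x^3-\frac{36}{J-1728}\,x-\frac1{J-1728}
\]
for $J=\zeta+\varpi$ and $J=\zeta$ respectively. Each has $j$-invariant $J$, and they have the same closed fiber $E$. After a further finite \'etale extension, we may assume that $E_1[\ell]$ is constant.

Both curves are defined over the field $K_0$ generated by $\zeta$ and $\varpi$. This field has a discrete valuation $v$ of residue characteristic different from $\ell$ with $v(\varpi)<0$. At $v$, the curve $E_1$ has potentially multiplicative reduction and $E_2$ has potentially good reduction.

Put $\mathfrak X=E_2\times E_1^n$. By proper base change there is a class $\beta\in\HO^2(E_2\times E_1,\mu_\ell)$ which restricts on $E\times E$ to the class of the divisor
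\[
(\text{diagonal})-(E\times 0)-(0\times E).
\]
On the geometric generic fiber, $\beta$ is a non-degenerate tensor in $\HO^1(E_2)\otimes\HO^1(E_1)$. For a class $e\in\HO^1(E_1,\mu_\ell)$ to be chosen below, put
\[
\xi=\beta\boxtimes e^{\boxtimes(n-1)}\in\HO^{n+1}(\mathfrak X,\mu_\ell^{\otimes n}).
\]

By \cite[Theorem 1.2]{Ge}, the $\ell$-primary part of $\Q/\Z(n)_{\et}$ is $\varinjlim\mu_{\ell^r}^{\otimes n}$. So $\xi$ defines an element of the source of (\ref{res}). The stalk of its image at a point $y\in Y$ is given by the restriction of $\xi$ to $\kappa(y)$. This is zero, because $\beta|_Y$ is a divisor class. Thus our element lies in the kernel of (\ref{res}).

Let $F$ be the function field of $\mathfrak X$. By the norm residue theorem \cite{V}, the map
\[
\HO^{n+1}(F,\mu_\ell^{\otimes n})\to\HO^{n+1}(F,\Q_\ell/\Z_\ell(n))
\]
is injective. It remains to choose $e$ so that $\xi$ is non-zero on every dense open subset of the geometric generic fiber. By specialization, this can be tested over $\overline K_0$. We now omit the twists.

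\emph{Step 2: degeneration at $v$.} Let $V$ be a valuation ring of $\overline K_0$ above $v$, with closed point $s$. For a smooth $V$-scheme $\mathcal W$, smooth base change gives $\HO^*(\mathcal W,\Z/\ell)\simeq\HO^*(\mathcal W_{\overline K_0},\Z/\ell)$. We obtain a functorial ring homomorphism
\[
\operatorname{sp}\colon\HO^*(\mathcal W_{\overline K_0},\Z/\ell)\to\HO^*(\mathcal W_s,\Z/\ell).
\]
The closure of a nowhere dense closed subset of the generic fiber contains no component of $\mathcal W_s$. So $\operatorname{sp}$ takes generically trivial classes to generically trivial classes.

Let $\mathcal E$ be the elliptic curve over $V$ extending $E_2$. Let $\mathcal G$ be the semi-abelian scheme over $V$ extending $E_1$, with closed fiber $\Gm$. The map $\operatorname{sp}$ is bijective for $\mathcal E$. We claim that it is surjective on $\HO^1$ for $\mathcal G$.

Indeed, the $E_1[\ell]$-torsor $\ell\colon E_1\to E_1$ extends to a torsor $\mathcal T$ on $\mathcal G$. The map $\ell\colon\mathcal G\to\mathcal G$ is \'etale and separated, and it agrees with $\mathcal T$ on the generic fiber. By Zariski's main theorem it is an open subscheme of $\mathcal T$. So $\mathcal T_s$ contains the connected cover $\ell\colon\Gm\to\Gm$ and is non-trivial. Since $\HO^1(\Gm,\Z/\ell)$ has order $\ell$, the claim follows.

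Because $E_1[\ell]$ is constant, every geometric class in $\HO^1(E_1)$ is defined over $B$. Choose $e$ with $\operatorname{sp}(e)=\{x\}$, where $x$ is the coordinate on $\Gm$. Since $\beta$ is non-degenerate, $\operatorname{sp}(\beta)=\chi\cup\{x_1\}$ with $0\neq\chi\in\HO^1(\mathcal E_s,\Z/\ell)$. On $\mathcal E_s\times\Gm^n$ we obtain
\[
\operatorname{sp}(\xi)=\chi\cup\{x_1\}\cup\dots\cup\{x_n\}.
\]
Its iterated residue along $x_n=0,\dots,x_1=0$ is $\pm\chi$, which is non-zero at the generic point of $\mathcal E_s$. So $\xi$ is not generically trivial.\qed

\subsection{Questions}

Step 2 of the proof of Theorem \ref{open} uses that $m$ is invertible. Step 1 uses a contracting action of $\Gm$, which does not exist on $\spec(B[P]/(x^e-\pi))$ in mixed characteristic. Our method therefore does not answer the following questions.

\begin{Qu}
Does Theorem \ref{open} hold for all cycle modules, in particular for Quillen's $K$-theory with integral coefficients?
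\end{Qu}

\begin{Qu}
Does Theorem \ref{A} have an analogue for $\lambda^n_r$ when the components of $X_\Sigma$ are singular?
\end{Qu}

\begin{Qu}
Does Theorem \ref{C} hold on the total space of every log smooth family of mixed characteristic whose log structure has Zariski charts, for $m$ prime to the residue characteristic?
\end{Qu}

\end{document}
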